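\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dacc}{d_{\mathrm{acc}}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{Optimal One-Way Key Rate of the BB84 Protocol\\
under the Mutual Information Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper determines the largest key rate of the BB84 protocol with one-way
post-processing when secrecy is measured by the mutual information between the
key and the eavesdropper's measurement outcome. For every error rate $p$ up to
11\%, this rate is $\rH(\frac12-\sqrt{p(1-p)})-\rH(p)$. It replaces the rate
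$1-2\rH(p)$ that Watanabe, Matsumoto and Uyematsu proved under the same
criterion, and at $p=11\%$ it is $0.195$ instead of almost zero. The result holds
against general attacks with unlimited quantum memory. It needs no pre-shared
secret, allows the error-correcting code to be fixed in advance, and extends to
different error rates in the two bases. The criterion is weaker than composable
security, but our key contains a composably secure subkey of the old rate.
\end{abstract}

\section{Introduction}

In the BB84 protocol \cite{bb84}, Alice and Bob derive a key from qubits that an
eavesdropper, Eve, may have attacked. Security against general attacks was
established by Mayers \cite{mayers} and by Shor and Preskill \cite{sp}.
Watanabe, Matsumoto and Uyematsu \cite{wmu} showed that one may fix any good
error-correcting code $C_1$, choose the privacy amplification at random, and
obtain the key rate $1-2\rH(p)$ for error rates $p$ up to 11\%. Here $\rH$ is the
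binary entropy function. Their security theorem \cite[Theorem 1]{wmu} bounds the
mutual information between the key and Eve's measurement outcome together with
the public messages. We call this the mutual information criterion. It is also
known as the accessible information criterion.

Later work improved the rate in two ways. With one-way communication, added noise
raises the tolerable error rate to 12.4\% \cite{kgr}, and block codes raise it to
about 12.9\% \cite{srs,kr}. Two-way communication gives higher rates
\cite{wmuk,du} and tolerates 20\% \cite{chau}, which was recently proved optimal
for sifted data \cite{sbe,ms,shi}. These works do not determine the optimal key
rate below the threshold.

This paper determines the optimal one-way rate under the criterion of \cite{wmu},
in the whole range of error rates treated there. Put
\[
p^*=\tfrac12-\sqrt{p(1-p)} .
\]
We show that the optimal rate is $\rH(p^*)-\rH(p)$. This is the rate known for an
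eavesdropper who attacks and measures each signal separately \cite{fuchs}.
Thus, under this criterion, coherent attacks and a joint measurement chosen after
all public communication do not lower the optimal rate. As in \cite{wmu}, the
code $C_1$ is arbitrary, the error rates of the two bases may differ, and Eve's
information is exponentially small.

The scope of this improvement should be kept in mind. The mutual information
criterion is not composable \cite{krbm}: it protects the key against measurements
made before the key is used. Our rate exceeds known upper bounds on composable
rates (Section~\ref{compare}), so this restriction cannot be removed. We improve
neither the composable rate nor the tolerable error rate. Our key does consist of
a composable key of rate $1-2\rH(p)$ and additional bits, so a user who discards
those bits loses nothing relative to \cite{wmu}.

The additional bits come from information locking \cite{dhlst}, and our result
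differs from earlier uses of locking as follows. The examples in \cite{krbm,dfhl}
use one part of a key to lock the rest in order to separate the two security
notions. Guha et al.\ \cite{guha} defined the locking capacity of a channel and
bounded it from above. Winter \cite{winter} obtained lower bounds from an entropic
uncertainty relation and an extractor with a short secret seed, and we borrow this
step. His construction treats a receiver without bit errors, its unconditional
bound is zero for the pure probe states that occur in BB84, and his exact formula
assumes an additivity conjecture. Lupo and Lloyd \cite{ll} use other signal states
and postpone error correction until Eve's memory has decohered. The closest
proposal is that of Pastushenko and Kronberg \cite{pk}, who encrypt the
error-correction messages so that accessible information replaces Holevo
information. A one-time pad for this purpose is as long as the syndrome, and it
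cannot simply be repaid from an output that is not composable.

The main difficulty is therefore that Eve chooses her measurement after she sees
the error-correction messages. We mask each syndrome with a public random function
of raw bits that Bob has already corrected. We then prove that the sharp
uncertainty principle on the hypercube \cite{sam,ps} holds on every fibre of a
random function, and that this property tensorizes along the chain of masks.

Section~\ref{protocol} describes the protocol and bounds its security in terms of
conditions on $C_1$ and the masking function. Section~\ref{random} shows that a
random function meets its condition and derives the optimal rate.
Section~\ref{conclusion} concludes.

\section{The BB84 protocol}
\label{protocol}

Logarithms are to base 2, and the classical channel is public and authenticated.
Basis 0 is $\{\ket0,\ket1\}$ and basis 1 is $\{\ket+,\ket-\}$. For error rates
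$0<p_0,p_1<\frac12$ in these bases, let
\[
h=\frac{\rH(p_0)+\rH(p_1)}2,\qquad h^*=\frac{\rH(p_0^*)+\rH(p_1^*)}2 .
\]
Since $\rH(p)>4p(1-p)$ and $4p(1-p)+4p^*(1-p^*)=1$, we have
$\rH(p)+\rH(p^*)>1$, and hence $h+h^*>1$.

Fix $\delta,\theta>0$ and rational numbers $0<\mu\le\tau$ with $\mu<1-h$. The
number $\tau$ is the syndrome rate, and $\mu$ is the part of it that is masked by
raw bits. Choose
\[
\Delta=1-h-\mu,\qquad
0<\alpha\le\min\Bigl\{\frac\Delta4,\frac{h+h^*-1}6\Bigr\},\qquad
\gamma=\frac{\alpha^2}7,\qquad q=2+2\alpha .
\]
Let $b\ge1/\gamma$ be even, with $t=\mu b$ an integer and
$2e^{-\delta^2b}\le\gamma/2$. A \emph{piece} consists of $b/2$ raw bits of basis 0
followed by $b/2$ raw bits of basis 1. A \emph{frame} consists of $m/b$ pieces.
There are $L$ frames, so there are $n=Lm$ raw bits and $J=n/b$ pieces. We let
$m\to\infty$ with the other parameters fixed.

The protocol uses three public objects.
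\begin{itemize}
\item A linear code $C_1$ of length $m$. Its parity check matrix has $\tau m$ rows,
of which the first $\mu m$ form $M'$ and the others form $M''$.
\item A function $g:\F^b\to\F^t$. Applying $g$ to every piece of a frame defines
$G:\F^m\to\F^{\mu m}$.
\item An extractor $\mathrm{Ext}$ for $n$-bit sources of min-entropy $\kappa$, with
error $2^{-m}$ and output length $k_1$, where
\[
k_0=\lfloor n(\Delta-\alpha)\rfloor,\quad
\kappa=\lfloor n(h^*-\mu-6\alpha)\rfloor-k_0,\quad
k_1=\lceil(1-\alpha)\kappa\rceil .
\]
\end{itemize}
The last item means that $\mathrm{Ext}(X,w_*)$ is within variational distance
$2^{-m}$ of uniform whenever all probabilities of $X$ are at most $2^{-\kappa}$ and
$w_*$ is an independent uniform seed. By \cite{guv}, there is such a function,
computable in polynomial time, with seed length at most $A_\alpha(m+\log n)$, where
$A_\alpha$ depends only on $\alpha$. Our choice of $\alpha$ ensures
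$0<\kappa\le n$ for large $m$.

\subsection{The protocol}

For now, Alice and Bob share a uniform secret $W=(w_0,w_1,\dots,w_L,w_*)$, where
$w_0$ has $\mu m$ bits and each of $w_1,\dots,w_L$ has $(\tau-\mu)m$ bits.
Section~\ref{rate} removes this assumption. In the main case $\mu=\tau$, the
strings $w_1,\dots,w_L$ are empty.

\begin{enumerate}
\item[(1)] Alice sends $N=\lceil(4+\theta)n\rceil$ qubits, each encoding a random
bit in a random basis. Bob measures each in a random basis.
\item[(2)] They announce their bases, and abort unless they agree on each basis at
$n$ or more positions. Among the agreeing positions of each basis, Alice announces
$n/2$ test positions and a disjoint ordered list of $n/2$ raw positions, chosen
uniformly at random.
\item[(3)] They compare the test bits, and abort unless the observed error rate in
basis $i$ is at most $p_i-2\delta$ for $i=0,1$.
\item[(4)] Alice arranges her raw bits into frames $x=(x_1,\dots,x_L)$. For
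$1\le i\le L$ she sends
\[
c_i=M'x_i+G(x_{i-1}),\qquad c_i'=M''x_i+w_i,
\]
where $G(x_0)$ stands for $w_0$.
\item[(5)] Bob corrects the frames in order. He uses his estimate of $x_{i-1}$ to
recover the syndrome of $x_i$, and runs the decoder of $C_1$.
\item[(6)] Alice announces a random two-universal hash function with $k_0$ output
bits. Her key is $U=(U_0,U_1)$, where $U_0$ is the hash of $x$ and
$U_1=\mathrm{Ext}(x,w_*)$. Bob computes $\hat U$ from his estimate in the same way.
\end{enumerate}
The key length satisfies
\begin{equation}\label{length}
k=k_0+k_1\ge n(h^*-\mu-7\alpha)-1 .
\end{equation}

\subsection{Security of the protocol}

Let $S$ denote all public data and $E$ Eve's quantum system. On abort, Alice sets
$U$ to a fresh uniform string. Let $Z$ be the outcome of a measurement of $E$ that
may depend on $S$. Define
\[
\dacc(U)=\sup_Z\tfrac12\|P_{UZS}-P_{\rm unif}\times P_{ZS}\|_1,\qquad
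\dtr(U_0)=\tfrac12\|\rho_{U_0ES}-\rho_{\rm unif}\otimes\rho_{ES}\|_1 .
\]
The second quantity measures composable secrecy. The first controls the mutual
information: if $d=\dacc(U)\le\frac12$, a maximal coupling and Fano's inequality
give
\begin{equation}\label{fano}
\rI(U;Z,S)\le k-\rH(U|Z,S)\le kd+\rH(d).
\end{equation}

Let $\Omega\subset\F^b$ be the set of strings with at most $p_1b/2$ ones in the
first half and at most $p_0b/2$ ones in the second half. These are the typical
phase errors of a piece, and $|\Omega|\le2^{bh}$. Let $V_\Omega$ be the complex
span of the characters $x\mapsto(-1)^{e\cdot x}$ with $e\in\Omega$. Norms of
functions refer to counting measure. We impose two conditions.

\begin{enumerate}
\item[(a)] $C_1$ has a syndrome decoder that fails with probability at most
$\epsilon$ whenever the bits of basis $i$ are flipped independently with a
probability $p_i'\le p_i$, for $i=0,1$.
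\item[(b)] For every $y\in\F^t$ and every $f\in V_\Omega$ with $\|f\|_2=1$,
\[
\sum_{x:\,g(x)=y}|f(x)|^q\le B,\qquad B=2^{\,1-t-\alpha b(h^*-3\alpha)} .
\]
\end{enumerate}
Condition (b) does not involve $C_1$.

\begin{thm}\label{security}
Suppose that (a) and (b) hold, and let
$\eta=(N+1)^4(e^{-\delta^2n}+e^{-\gamma^2J/2})$. For every attack,
\begin{align}
\Pr\{\text{no abort},\ \hat U\ne U\}&\le(N+1)^4(e^{-\delta^2n}+L\epsilon),
\label{s1}\\
\dtr(U_0)&\le2\sqrt\eta+2^{-\gamma n/2},\label{s2}\\
\dacc(U)&\le2\sqrt\eta+2^{-\gamma n/2}+2^{1-\alpha^2n}+2^{-m}.\label{s3}
\end{align}
The bounds (\ref{s1}) and (\ref{s2}) also hold when $w_0$ is a public constant.
\end{thm}
Appendix~\ref{appA} contains the proof. In (\ref{s2}), $U_1$ is not disclosed
to Eve.

\section{Random masking of the syndromes}
\label{random}

It remains to find $g$. We state in Section~\ref{function} that almost every
function works, and prove this in Section~\ref{proof}. Section~\ref{rate} derives
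the optimal key rate, and Section~\ref{compare} compares it with earlier rates.

\subsection{The masking function}
\label{function}

\begin{thm}\label{main}
If the values $g(x)$, $x\in\F^b$, are independent and uniform, then (b) holds with
probability at least $1-2^{b+1}\exp(-2^{\Delta b/2-8})$.
\end{thm}
In particular, a suitable $g$ exists for every large enough $b$.

\subsection{Proof of the theorem}
\label{proof}

We start from the corresponding bound for the whole cube. It is a R\'enyi entropy
form of the uncertainty principle of \cite{sam,ps}, and Appendix~\ref{appB} gives
a direct proof.

\begin{lem}\label{cube}
Every $f\in V_\Omega$ with $\|f\|_2=1$ satisfies
$\sum_x|f(x)|^q\le2^{-\alpha b(h^*-3\alpha)}$.
\end{lem}

Fix $y$, and let $\xi_x$ be the indicator of $g(x)=y$. The $\xi_x$ are independent
with mean $2^{-t}$. Put $\zeta=2^{-\alpha b}$ and
\[
D=\sup_f\Bigl|\sum_x(\xi_x-2^{-t})|f(x)|^q\Bigr| ,
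\]
where $f$ ranges over the unit vectors of $V_\Omega$. Since
$\zeta\le2^{-\alpha b(h^*-3\alpha)}$, Lemma~\ref{cube} shows that (b) holds for
this $y$ if $D\le2^{-t}\zeta$.

Let $\varepsilon_x$ be independent uniform signs. For $\lambda>0$, symmetrization
gives
\[
\E\,e^{\lambda D}\le
\E\exp\Bigl(2\lambda\sup_f\Bigl|\sum_x\varepsilon_x\xi_x|f(x)|^q\Bigr|\Bigr).
\]
The contraction principle \cite[Theorem 4.12]{lt} states that
\[
\E\,\Phi\Bigl(\tfrac12\sup_{v\in\mathcal T}
\Bigl|\sum_x\varepsilon_x\varphi(v_x)\Bigr|\Bigr)
\le\E\,\Phi\Bigl(\sup_{v\in\mathcal T}\Bigl|\sum_x\varepsilon_xv_x\Bigr|\Bigr)
\]
for a bounded set $\mathcal T$ of real vectors, a convex increasing $\Phi$, and a
1-Lipschitz $\varphi$ with $\varphi(0)=0$. We apply it conditionally on $\xi$, with
$v_x=\xi_x|f(x)|^2$, $\varphi(v)=\frac12\min\{|v|,1\}^{1+\alpha}$ and
$\Phi(v)=e^{8\lambda v}$. This yields
\begin{equation}\label{contract}
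\E\,e^{\lambda D}\le\E\exp\Bigl(8\lambda\Bigl\|\sum_xY_x\Bigr\|\Bigr),
\qquad Y_x=\varepsilon_x\xi_x\,\Pi\ket x\bra x\Pi .
\end{equation}
Here $\Pi$ is the projector onto $V_\Omega$, and the $Y_x$ act on $V_\Omega$.

All diagonal entries of $\Pi$ equal $u=|\Omega|2^{-b}$. Therefore $\E Y_x=0$,
$\|Y_x\|\le u$, and $\sum_x\E Y_x^2=2^{-t}uI$. Suppose that $8\lambda u\le1$. From
$e^v\le1+v+v^2$ for $|v|\le1$, we get
$\ln\E e^{\pm8\lambda Y_x}\le64\lambda^2\E Y_x^2$. Independent Hermitian matrices
$A_x$ satisfy
$\E\,\mathrm{Tr}\exp\sum_xA_x\le\mathrm{Tr}\exp\sum_x\ln\E e^{A_x}$
\cite[Lemma 3.4]{tropp}. Applying this for both signs to (\ref{contract}), we obtain
\[
\E\,e^{\lambda D}\le2|\Omega|\exp(64\lambda^22^{-t}u).
\]
Take $\lambda=\zeta/(128u)$, so that $8\lambda u\le1$. Markov's inequality gives
\[
\Pr\{D>2^{-t}\zeta\}\le2|\Omega|\exp\Bigl(-\frac{2^{-t}\zeta^2}{256u}\Bigr)
\le2|\Omega|\exp(-2^{\Delta b/2-8}),
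\]
because $2^{-t}/u\ge2^{\Delta b}$ and $\zeta^2\ge2^{-\Delta b/2}$. A union bound
over $y$, with $2^t|\Omega|\le2^b$, proves Theorem~\ref{main}.

\subsection{Optimal key rate}
\label{rate}

\begin{definition}
In a one-way protocol, Alice and Bob announce their bases and test bits, and keep
equally many raw bits from the two bases. Alice then computes a message and a key
from her raw bits, the public data and private randomness, and Bob estimates the
key. There is no pre-shared secret. Let $R(p_0,p_1)$ be the supremum of the
asymptotic number of key bits per raw bit over sequences of such protocols for which
\begin{itemize}
\item $\Pr\{\text{no abort},\ \hat U\ne U\}$ and $k-\rH(U|Z,S)$ tend to zero,
uniformly over all attacks and all measurements of Eve, and
\item the abort probability tends to zero on every memoryless Pauli channel with
error rates $p_0$ and $p_1$.
\end{itemize}
\end{definition}

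\begin{thm}\label{optimal}
If $\rH(p_0)+\rH(p_1)<1$, then
\[
R(p_0,p_1)=h^*-h=\frac{\rH(p_0^*)+\rH(p_1^*)-\rH(p_0)-\rH(p_1)}2 .
\]
This rate is approached by polynomial-time protocols with exponentially small
error probability and mutual information. Their keys contain a composably secure
subkey whose rate approaches $1-\rH(p_0)-\rH(p_1)$.
\end{thm}

\subsubsection{Achievability}

We design the protocol for the error rates $p_i+3\delta$, so that the test passes
with probability tending to one. By continuity, we may ignore the change in $h$ and
$h^*$ as $\delta\to0$. Since $h<1-h$, we can take $\mu=\tau$ between these numbers.
For every $\tau>h$, condition (a) can be met with exponentially small $\epsilon$ and
polynomial-time decoding, for example by a linear concatenated code \cite{forney}
for each basis. Choose $g$ by Theorem~\ref{main}.

For large $m$, the secret $W$ has at most $(1+2A_\alpha)m$ bits. Alice and Bob
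generate it in a preliminary run with $L'$ frames, in which $w_0=0$ and only $U_0$
is computed. That run yields $\lfloor L'm(\Delta-\alpha)\rfloor$ bits, so $L'$ can
be chosen independently of $L$. They abort if either run aborts.

Bound (\ref{s2}) for the preliminary run holds even if all systems of the main run
are counted as Eve's. Hence replacing Alice's $W$ by an ideal secret changes the
joint state, and thus $\dacc$ and $\dtr$ of the main run, by an exponentially small
amount. By (\ref{s1}), Bob has the same $W$ except with exponentially small
probability. Theorem~\ref{security} and (\ref{fano}) now give the required security.

Counting the raw bits of both runs and using (\ref{length}), the asymptotic rates of
$U$ and $U_0$ are at least
\[
\frac L{L+L'}(h^*-\tau-7\alpha)\qquad\text{and}\qquad
\frac L{L+L'}(1-h-\tau-\alpha).
\]
We take $\alpha$ small and then $L$ large. Thus any code family with redundancy
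$\tau<1-h$ that satisfies (a) with exponentially small $\epsilon$ gives rates
approaching $h^*-\tau$ and $1-h-\tau$. Letting $\tau$ approach $h$ proves
achievability. At a fixed distance from the optimum, $b$ and $L$ are constants, so
the running time is polynomial in $n$.

\subsubsection{Converse}

We combine the attack of \cite{fuchs} with the classical converse for a degraded
eavesdropper \cite{maurer}. For each signal, Eve prepares two probes
$\sqrt{1-p_1}\ket0+\sqrt{p_1}\ket1$ and $\sqrt{1-p_0}\ket0+\sqrt{p_0}\ket1$. She
applies $\sigma_z$ to the signal controlled by the first, and then $\sigma_x$
controlled by the second. This is a Pauli channel with error rates $p_0$ and $p_1$.

For a bit $x$ in basis 0, the first probe becomes
$\sqrt{1-p_1}\ket0+(-1)^x\sqrt{p_1}\ket1$. Measuring it in basis 1 gives $x$ with
error probability $p_1^*$. For a bit in basis 1, Eve measures the first probe in
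basis 0 and the second in basis 1. The sum of the outcomes gives the bit with error
probability $p_0^*$.

Let $X,Y,Z$ be the raw strings of Alice, Bob and Eve, and let $C$ be Alice's
message. We condition on the sifting and test data, which are independent of these
strings. From $\rH(p_0)<1-\rH(p_1)<\rH(p_1^*)$ we get $p_0<p_1^*$, and likewise
$p_1<p_0^*$. The entropies $\rH(U|C,Y)$ and $\rH(U|C,Z)$ depend only on the laws of
$(X,Y)$ and $(X,Z)$. We may therefore evaluate them under a coupling in which $Z$ is
obtained by adding independent noise to $Y$. Then
\[
\rH(U|C,Z)-\rH(U|C,Y)=\rI(U;Y|C,Z)\le\rI(X;Y|Z)=n(h^*-h),
\]
where $n$ is the total number of raw bits. Secrecy gives $\rH(U|C,Z)=k-o(1)$, and
Fano's inequality gives $\rH(U|C,Y)\le1+o(k)$. Hence $R(p_0,p_1)\le h^*-h$, which
completes the proof of Theorem~\ref{optimal}.

\subsubsection{Higher error rates}

Suppose that $2h\ge1$, and that some protocol produces a composable key at rate
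$r>0$ with exponentially small errors. We use it to generate $W$, and let
$\tau\downarrow h$ and $\mu\uparrow1-h$. In the limit, each raw bit of our protocol
consumes $2h-1$ secret bits, which cost $(2h-1)/r$ further raw bits. It yields
$h^*+h-1$ key bits. By Theorem~\ref{security}, every rate below
\begin{equation}\label{boost}
r\cdot\frac{h^*+h-1}{r+2h-1}
\end{equation}
is achievable under the mutual information criterion. This exceeds $r$ whenever
$r<h^*-h$. The combined protocol is one-way if the given one is.

\subsection{Comparison with earlier rates}
\label{compare}

Table~\ref{tab} evaluates four formulas at $p_0=p_1=p$. Every composable one-way
rate, including those of \cite{kgr,srs,kr}, is at most
$\rH(\frac12-2p(1-p))-\rH(2p(1-p))$ \cite{ss}. With two-way communication, every
composable rate is at most $1-\rH(2p)$, the relative entropy of entanglement of the
Bell-diagonal state with weights $(1-2p,p,p,0)$ \cite{hhho}. Our rate exceeds the
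first bound in every row, and the second bound at 2\% and 5\%.

\begin{table}[h]
\centering
\begin{tabular}{c|c|cc|c}
&&\multicolumn{2}{c|}{Composable upper bounds}&\\
$p$&$1-2\rH(p)$ \cite{wmu}&one-way&two-way&Theorem~\ref{optimal}\\\hline
2\%&0.717&0.757&0.758&0.801\\
5\%&0.427&0.521&0.531&0.572\\
10\%&0.062&0.224&0.278&0.253\\
11\%&0.000&0.173&0.240&0.195
\end{tabular}
\caption{Key bits per raw bit.}
\label{tab}
\end{table}

Above 11\%, (\ref{boost}) applies to the protocols of \cite{kgr,srs,kr}. For small
$r$, it multiplies the rate by about $3.4$ at $p=12\%$ and by about $1.8$ at
$p=12.9\%$.

\section{Conclusion}
\label{conclusion}

Under the mutual information criterion, the optimal one-way key rate of the BB84
protocol against general attacks equals its rate against individual attacks
whenever $\rH(p_0)+\rH(p_1)<1$. The error-correcting code can still be chosen
freely. The result is asymptotic: the table of $g$ has constant size, but our
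constants are far too large for practice. The optimal rate above 11\% is not
determined here.

\appendix
\section{Proof of Theorem \ref{security}}
\label{appA}

We first restrict the phase errors by the usual entanglement-based argument
\cite{sp,wmu} and treat $U_0$. We then extend condition (b) from one piece to the
whole raw string and treat $U_1$.

\subsection{Eve's attack}

Equivalently, Alice sends halves of $N$ Bell pairs and measures her halves after
the attack. The test errors, and the bit and phase errors of the raw pairs, are
determined by the commuting observables $\sigma_z\otimes\sigma_z$ and
$\sigma_x\otimes\sigma_x$. Their law may therefore be computed as if all pairs were
first measured in the Bell basis. Fix the outcome, and let $\bar p_i$ be the
fraction of pairs with an error in basis $i$.

The test and raw positions are uniformly random and independent of this outcome.
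A random permutation of $N$ symbols from a four-letter alphabet has the law of $N$
independent draws from their empirical distribution, conditioned on an event of
probability at least $(N+1)^{-4}$. At the cost of a factor $(N+1)^4$, we may thus
treat the pairs as independent and use Hoeffding's inequality.

If $\bar p_i>p_i-\delta$ for some $i$, the test passes with probability at most
$e^{-\delta^2n}$. Otherwise, by (a), the probability that some frame has an
uncorrectable error pattern is at most $L\epsilon$. If there is no such frame, Bob
recovers $x_1,\dots,x_L$ in turn. This proves (\ref{s1}).

In the second case, the phase error of a piece lies outside $\Omega$ with
probability at most $2e^{-\delta^2b}\le\gamma/2$. Let $\Gamma\subset\F^n$ be the set
of patterns with at most $\gamma J$ pieces outside $\Omega$. The phase error lies
outside $\Gamma$ with probability at most $e^{-\gamma^2J/2}$. Altogether, the
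probability that the test passes and the phase error lies outside $\Gamma$ is at
most $\eta$. Also,
\[
|\Gamma|\le2^J\,2^{nh}\,2^{\gamma n}\le2^{n(h+2\gamma)} .
\]

Apply Hadamard gates to both halves of the raw pairs of basis 1, and give Eve a
purification of the raw pairs. For each accepting value of the sifting and test
data, project the state onto phase errors in $\Gamma$ and normalize it. If the
projection vanishes, take any state in that subspace. By Jensen's inequality, the
average trace distance from the true state is at most $\sqrt\eta$. Hence $\dtr$ and
$\dacc$ change by at most $2\sqrt\eta$. From now on we fix these data and use the
projected state.

Bob sends nothing after the test. For secrecy, we may therefore measure his raw
qubits in basis 1 and give the outcome to Eve. Up to known $\sigma_z$ operators,
which do not affect Alice's measurement, her state is then supported on
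\[
V=\mathrm{span}\{x\mapsto(-1)^{e\cdot x}:e\in\Gamma\}.
\]
This remains true after conditioning on any measurement outcome of Eve. Finally, the
messages $c_i'$ are one-time padded, so they act as independent randomness for Eve
and can be fixed. Write $C=(c_1,\dots,c_L)$, which has $\mu n$ bits, and let $X$ be
Alice's raw string.

\subsection{The composable subkey}

A state supported on $V$ gives each $x$ probability at most $|\Gamma|2^{-n}$, the
diagonal entry of the projector onto $V$. So any fixed measurement of Eve guesses
$X$ with probability at most $|\Gamma|2^{-n}$. Summing over the measurements that she
would use for the $2^{\mu n}$ values of $C$, we get
\[
P_{\rm guess}(X|E,C)\le2^{\mu n}|\Gamma|2^{-n}\le2^{-n(\Delta-2\gamma)},
\]
even if $w_0$ is fixed and known. The quantum leftover hash lemma \cite{renner,krs}
bounds $\dtr(U_0)$ by $\frac12(2^{k_0}P_{\rm guess})^{1/2}$. Since
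$\alpha\ge3\gamma$, this is at most $2^{-\gamma n/2}$, which proves (\ref{s2}).

\subsection{Tensorizing along the masks}

The next lemma adapts the standard tensorization by Minkowski's inequality
\cite{beckner} to constraints that depend on later coordinates. We write $1_F$ for
multiplication by the indicator of $F$.

\begin{lem}\label{tensor}
Let $T_1,\dots,T_J$ be linear operators on functions on a finite set $\mathcal X$.
Let $F\subset\mathcal X^J$ be defined by conditions
$v_j\in F_j(v_{j+1},\dots,v_J)$ for $1\le j\le J$. If
$\|1_{F_j(\cdot)}T_j\|_{2\to q}\le\beta_j$ for all values of the arguments, then
$\|1_F(T_1\otimes\dots\otimes T_J)\|_{2\to q}\le\prod_j\beta_j$.
\end{lem}

\noindent\emph{Proof.} We use induction on $J$; the case $J=1$ is the hypothesis.
Write $v'=(v_2,\dots,v_J)$, let $F'$ be the set defined by the conditions with
$j\ge2$, and put $\phi=(I\otimes T_2\otimes\dots\otimes T_J)f$. Then
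\begin{align*}
\|1_F(T_1\otimes\dots\otimes T_J)f\|_q^2
&\le\beta_1^2\Bigl(\sum_{v'\in F'}
\Bigl(\sum_{v_1}|\phi(v_1,v')|^2\Bigr)^{q/2}\Bigr)^{2/q}\\
&\le\beta_1^2\sum_{v_1}\Bigl(\sum_{v'\in F'}|\phi(v_1,v')|^q\Bigr)^{2/q}
\le\Bigl(\prod_j\beta_j^2\Bigr)\|f\|_2^2 .
\end{align*}
The first step uses the hypothesis on $T_1$ for each $v'$. The second is the
triangle inequality in $\ell_{q/2}$, and the third is the induction hypothesis for
each $v_1$. \hfill$\square$

\medskip
On one piece, let $T=\Pi+2^{-b}(I-\Pi)$. We have $\|\cdot\|_q\le\|\cdot\|_2$ and
$B^{1/q}\ge2^{-b}$. By (b), every fibre of $g$ therefore satisfies
\[
\|1_{g^{-1}(y)}T\|_{2\to q}^q\le(B^{1/q}+2^{-b})^q\le8B .
\]
Summing over the fibres gives $\|T\|_{2\to q}^q\le2^t\cdot8B$.

Since $w_0$ is uniform and secret, $\Pr\{C=c\mid X=x\}$ equals
$P(c|x)=2^{-\mu m}1_{F_c}(x)$, where
\[
F_c=\{x:\ G(x_{i-1})=c_i+M'x_i\ \text{ for }2\le i\le L\}.
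\]
In $F_c$, each piece of the first $L-1$ frames lies in a fibre of $g$ determined by
the next frame. The $m/b$ pieces of the last frame are unconstrained. Whatever $M'$
is, Lemma~\ref{tensor} gives
\[
\|1_{F_c}T^{\otimes J}\|_{2\to q}^q\le2^{\mu m}(8B)^J .
\]
The characters spanning $V$ are eigenvectors of $T^{\otimes J}$ with eigenvalues at
least $2^{-\gamma n}$. Hence a unit vector $f\in V$ equals $T^{\otimes J}f'$ with
$\|f'\|_2^q\le2^{3\gamma n}$. Using $J\le\gamma n$ and $7\gamma=\alpha^2$, we
conclude that, for every $c$,
\begin{equation}\label{chain}
\sum_xP(c|x)|f(x)|^q\le(8B)^J2^{3\gamma n}\le2^{-\mu n-\alpha n(h^*-4\alpha)} .
\end{equation}

\subsection{Bounding the mutual information}

Fix the hash function, and let $\{O_{c,z}\}_z$ be the measurement that Eve uses when
she sees $c$. Imagine that it is applied to the state as it was before $C$ was
computed. Let $Q(z|c)$ be the probability of outcome $z$, and let $P_{c,z}$ be the
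resulting conditional law of $X$. In the actual protocol,
\[
P(x,c,z)=Q(z|c)\,P_{c,z}(x)\,P(c|x).
\]
Each $P_{c,z}$ is a mixture of laws $|f|^2$ with $f$ a unit vector in $V$. By
convexity and (\ref{chain}),
\[
\E\bigl[P_{C,Z}(X)^\alpha\bigr]
=\sum_{c,z}Q(z|c)\sum_xP(c|x)P_{c,z}(x)^{1+\alpha}
\le2^{-\alpha n(h^*-4\alpha)} .
\]
Here the factor $2^{-\mu n}$ in (\ref{chain}) cancels the sum over Eve's $2^{\mu n}$
measurements. By Markov's inequality, $P_{C,Z}(X)\le2^{-n(h^*-5\alpha)}$ except with
probability $2^{-\alpha^2n}$.

The triples $(c,z,u_0)$ with $P(c,z,u_0)<Q(z|c)2^{-\mu n-k_0-\alpha n}$ have total
probability at most $2^{-\alpha n}$. Outside these two exceptional events,
\[
P(x|c,z,u_0)\le\frac{Q(z|c)P_{c,z}(x)}{P(c,z,u_0)}
\le2^{-n(h^*-\mu-6\alpha)+k_0}\le2^{-\kappa}.
\]
Cap each conditional law of $X$ at $2^{-\kappa}$ and redistribute the excess below
the cap, which is possible because $\kappa\le n$. This changes the joint law by at
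most $2^{1-\alpha^2n}$ in variational distance.

The seed $w_*$ enters no public message, so it is independent of $(X,C,Z,U_0)$. By
the extractor property, $U_1$ is within $2^{1-\alpha^2n}+2^{-m}$ of being uniform
and independent of $(C,Z,U_0)$. We average over the fixed data, add the bound
$2^{-\gamma n/2}$ for $U_0$, which a measurement cannot increase, and add
$2\sqrt\eta$ for the projection. This proves (\ref{s3}).

\section{Proof of Lemma \ref{cube}}
\label{appB}

\subsection{One bit}

Let $\mathcal E(c)=\rH\bigl((1-\sqrt{1-c^2})/2\bigr)$ for $0\le c\le1$.
Substituting $c=1/\cosh y$ gives $\mathcal E'(c)=y/(\ln2\cdot\sinh y)$. So
$\mathcal E$ is increasing and convex, with $\mathcal E'\le1/\ln2$. Fix
$0<p<\frac12$ and put $\nu=2\mathcal E'(1-2p)$. Note that
$\mathcal E(1-2p)=\rH(p^*)$.

For a unit vector $f=(f_0,f_1)$, let $w=|\langle-|f\rangle|^2$. Then
$2|f_0f_1|\ge1-2w$, and the tangent to $\mathcal E$ at $1-2p$ gives
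\begin{equation}\label{tangent}
\rH(|f_0|^2)=\mathcal E(2|f_0f_1|)\ge\rH(p^*)+\nu(p-w).
\end{equation}
Let $s=\alpha/(1+\alpha)\le\frac14$, so that $q'=2/(1+s)$ is the exponent conjugate
to $q$. Define
\[
T_p=\ket+\bra++\lambda_p\ket-\bra-,\qquad \lambda_p=\sqrt{1-s\nu\ln2}.
\]
We have $\|T_pf\|_2^2=1-ws\nu\ln2\le2^{-s\nu w}$. The R\'enyi entropy of order
$1/(1+s)$ is at least the Shannon entropy, so
$\|f\|_{q'}^2\ge2^{s\rH(|f_0|^2)}$. Since $T_p$ is Hermitian, duality and
(\ref{tangent}) give
\begin{equation}\label{onebit}
\|T_p\|_{2\to q}^2=\|T_p\|_{q'\to2}^2\le2^{-s(\rH(p^*)+\nu p)} .
\end{equation}
Moreover, $s\nu\ln2\le2s\le\frac12$, and $-\ln(1-y)\le y+y^2$ for
$0\le y\le\frac12$. Hence
\begin{equation}\label{inverse}
\lambda_p^{-2p}\le2^{s\nu p+3s^2}.
\end{equation}

\subsection{One piece}

Let $\tilde T=T_{p_1}^{\otimes b/2}\otimes T_{p_0}^{\otimes b/2}$. By the definition
of $\Omega$, a unit vector $f\in V_\Omega$ equals $\tilde Tf'$ with
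$\|f'\|_2^2\le\prod_{i=0,1}(\lambda_{p_i}^{-2p_i})^{b/2}$. Apply Lemma~\ref{tensor}
without constraints, and use (\ref{onebit}) and (\ref{inverse}). The terms in $\nu$
cancel, leaving
\[
\|f\|_q^2\le2^{-sb(h^*-3s)} .
\]
We raise this to the power $q/2=1+\alpha$. Since $s(1+\alpha)=\alpha$ and
$s\le\alpha$, Lemma~\ref{cube} follows.

\end{document}
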